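\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\var}{var}

\title{A short proof of nonuniqueness\\ for specifications in $\ell^{2+\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Hoffman and Sidoravicius proved that, for each $p>2$, a regular
specification ($g$-function) with $p$-summable variations can have more
than one Gibbs measure. We give a short proof, based on an explicit
formula and one second moment estimate. Our specification has variations
$O(n^{-1/2}\log^2 n)$, so a single example serves for all $p>2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

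Let $A$ be a finite alphabet. A {\it specification}, or $g$-function, is
a measurable map $g$ that assigns to each past
$(\omega_{-1},\omega_{-2},\ldots)\in A^\N$ a probability distribution on
$A$. It is {\it regular} if the probabilities it gives to letters are
bounded below by a positive constant. A shift invariant probability
measure $\mu$ on $A^\Z$ is a {\it Gibbs measure} for $g$ if, for all
$c\in A$,
\[
\mu(\omega_0=c\mid\omega_{-1},\omega_{-2},\ldots)
=g(\omega_{-1},\omega_{-2},\ldots)(c)\qquad\mbox{a.s.}
\]
The influence of the remote past is measured by the {\it variations}
\[
\var_n(g)=\sup\left\{\|g(\omega)-g(\omega')\|_1\ :\
\omega_{-i}=\omega'_{-i}\mbox{ for }1\leq i\leq n\right\},
\]
which tend to zero exactly when $g$ is continuous.

For regular $g$, fast decay of the variations forces the Gibbs measure to
be unique. Results of this kind go back to Doeblin and Fortet \cite{DF},
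Keane \cite{keane} and Walters \cite{walters}, and cover variations in
$\ell^1$. Johansson and \"Oberg \cite{JO} reached $\ell^2$. Johansson,
\"Oberg and Pollicott \cite{JOP} proved uniqueness when
$\var_n(g)=o(n^{-1/2})$, and Berger, Conache, Johansson and \"Oberg
\cite{BCJO} proved it when $\limsup\sqrt n\,\var_n(\log g)<2$, the
variation of $\log g$ being taken in the supremum norm.

Continuity alone is not enough, as Bramson and Kalikow \cite{BK}
discovered. Berger, Hoffman and Sidoravicius \cite{BHS} then showed that
$\ell^2$ cannot be replaced by $\ell^p$ for any $p>2$. They use patterns
in an auxiliary sequence of fair coins to cut time into nested random
blocks, and they pass a sign from larger blocks to smaller ones by
majority votes over carefully chosen subsets. Most of their work goes
into defining these random sets and controlling their sizes. Dias and
Friedli \cite{DiF} later gave a sharper analysis based on the same
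blocks. We prove the theorem of \cite{BHS} with no blocks at all, in the
following stronger form.

\begin{thm}\label{thm:main}
There is a regular specification $g$ on four letters that has
uncountably many mutually singular Gibbs measures and satisfies
\[
\var_n(g)=O\left(n^{-1/2}\log^2n\right).
\]
In particular, $\{\var_n(g)\}\in\ell^p$ for every $p>2$.
\end{thm}

In \cite{BHS} each site serves one scale, and the blocks decide which.
Here every site serves all scales at once: scale $k$ is stored in the
correlation between the process and the coin tossed $k$ steps earlier.
Distinct coins are orthogonal, so each scale can be read off by averaging
over a deterministic window.

\medskip
\noindent{\bf Remark.} From \cite{BHS} we keep the auxiliary fair coins
and the idea of passing information down the scales with a bias just
above the level of central limit fluctuations. Taking for $g$ a sum over
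scales of functions of window averages, and inducting downwards in the
scale, come from \cite{BK}. Approximation by Markov chains is a standard
tool in the subject; see for instance \cite{GGT}. Superposing signals on
random sign sequences and separating them by correlation is the principle
of code-division multiplexing in communications.

\section{Construction}\label{sec:construct}

Take $A=\{+1,-1\}^2$ and write $\omega_t=(x_t,y_t)$. Let $\F_t$ be the
$\sigma$-field generated by the letters $\omega_s$ with $s<t$. Put
\[
N_k=9^kk^4\qquad\mbox{and}\qquad\phi(z)=\max\{-1,\min\{1,z\}\}.
\]
For $k\geq1$ and $t\in\Z$ define the $\F_t$-measurable functions
\begin{align}
m_k(t)&=\phi\left(\frac{3^k}{N_k}\sum_{s=t-N_k}^{t-1}x_s\,y_{s-k}\right),
\label{eq:m}\\
h(t)&=\sum_{k=1}^\infty3^{-k}\,y_{t-k}\,m_{k+1}(t-k).\label{eq:h}
\end{align}
Note that $|h(t)|\leq\frac12$. The specification is
\begin{equation}\label{eq:g}
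g(\omega_{-1},\omega_{-2},\ldots)(a,b)=\frac{1+a\,h(0)}4,
\qquad(a,b)\in A.
\end{equation}
Thus, given the past, $y_t$ is a fair coin and $x_t$ has mean $h(t)$.
Formula (\ref{eq:h}) writes the number $m_{k+1}$ into the correlation at
lag $k$, and formula (\ref{eq:m}) reads it back as $m_k$.

\medskip
\noindent{\bf Remark.} Dias and Friedli \cite{DiF} showed that the model
of \cite{BHS} has a unique Gibbs measure if its majority rule is replaced
by a clipped linear function of fixed slope. In (\ref{eq:m}) the slope
$3^k$ grows with the scale and exactly cancels the weight $3^{-k}$.

\subsection{Continuity}

\begin{lemma}\label{lem:cont}
The specification $g$ is regular, and $\var_n(g)=O(n^{-1/2}\log^2n)$.
\end{lemma}

\begin{proof}
All the probabilities in (\ref{eq:g}) are at least $\frac18$. For two
pasts, the $\ell^1$ distance between the values of $g$ equals the
distance between the values of $h(0)$. The first $k$ terms of $h(0)$
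depend only on the last $R_k=N_{k+1}+2k+1$ letters. Hence, for
$R_k\leq n<R_{k+1}$,
\[
\var_n(g)\leq2\sum_{j>k}3^{-j}=3^{-k}.
\]
Such $n$ satisfy $9^k\leq n\leq C\,9^kk^4$ with an absolute constant $C$.
So $k\leq\log n$ and
$3^{-k}\leq\sqrt C\,n^{-1/2}k^2\leq\sqrt C\,n^{-1/2}\log^2n$.
\end{proof}

\section{Multiple measures}\label{sec:mult}

We show that any number in $[-1,1]$ can be handed down from infinitely
large scales. Set
\[
\epsilon_k=2\sum_{j\geq k}j^{-3/2}=O(k^{-1/2}).
\]

\begin{lemma}\label{lem:mult}
For every $\theta\in[-1,1]$ there is a Gibbs measure $\mu^\theta$ for $g$
such that $\E_{\mu^\theta}|m_k(0)-\theta|\leq\epsilon_k$ for all
$k\geq1$.
\end{lemma}

Since $\sum_i\epsilon_{2^i}<\infty$, the lemma implies that
$m_{2^i}(0)\to\theta$ almost surely under $\mu^\theta$. The measures
$\mu^\theta$ are therefore mutually singular. Together with Lemma
\ref{lem:cont}, this gives Theorem \ref{thm:main}.

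\subsection{Finitely many scales}

Fix $\theta\in[-1,1]$ and $L\geq1$. We stop the construction at scale $L$
and insert $\theta$ at the top. That is, let $u_k(t)=m_k(t)$ for
$k\leq L$, let $u_{L+1}(t)=\theta$, and put
\[
h_L(t)=\sum_{k=1}^L3^{-k}\,y_{t-k}\,u_{k+1}(t-k).
\]
Define $g_L$ by (\ref{eq:g}) with $h_L$ in place of $h$. It depends on
finitely many letters, so it defines a Markov chain on a finite set of
words. A stationary distribution of this chain gives a Gibbs measure
$\mu_L$ for $g_L$. In this subsection $\E$ denotes expectation under
$\mu_L$, so that for all $t$,
\begin{equation}\label{eq:means}
\E(y_t\mid\F_t)=0\qquad\mbox{and}\qquad\E(x_t\mid\F_t)=h_L(t).
\end{equation}

\begin{lemma}\label{lem:finite}
For $1\leq k\leq L$ we have $\E|m_k(0)-\theta|\leq\epsilon_k$.
\end{lemma}

\begin{proof}
We first compute the correlation at lag $k$. By (\ref{eq:means}),
\[
\E(x_sy_{s-k}\mid\F_s)
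=\sum_{j=1}^L3^{-j}\,y_{s-k}\,y_{s-j}\,u_{j+1}(s-j).
\]
Consider a term with $j\neq k$, and let $r=\max\{s-j,s-k\}$. This term is
the coin $y_r$ times an $\F_r$-measurable factor. It therefore has mean
zero given $\F_r$, and hence also given $\F_{s-k}\subseteq\F_r$. Only the
term $j=k$ remains:
\begin{equation}\label{eq:corr}
\E(x_sy_{s-k}\mid\F_{s-k})=3^{-k}u_{k+1}(s-k).
\end{equation}

Next we bound the noise $D_s=x_sy_{s-k}-3^{-k}u_{k+1}(s-k)$. By
(\ref{eq:corr}), $\E(D_s\mid\F_{s-k})=0$ and
$\E D_s^2\leq\E(x_sy_{s-k})^2=1$. If $t<s-k$ then $D_t$ is
$\F_{s-k}$-measurable, so $\E(D_tD_s)=0$. Thus $\E(D_tD_s)$ vanishes for
$|t-s|>k$ and is at most $1$ otherwise, and
\begin{equation}\label{eq:noise}
\E\left[\left(\sum_{s=-N_k}^{-1}D_s\right)^2\right]\leq(2k+1)N_k.
\end{equation}

Since $\theta\in[-1,1]$, we have $|\phi(z)-\theta|\leq|z-\theta|$ for
every real $z$. Substituting $x_sy_{s-k}=3^{-k}u_{k+1}(s-k)+D_s$ in
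(\ref{eq:m}) therefore gives
\[
|u_k(0)-\theta|\leq\frac1{N_k}\sum_{s=-N_k}^{-1}|u_{k+1}(s-k)-\theta|
+\frac{3^k}{N_k}\left|\sum_{s=-N_k}^{-1}D_s\right|.
\]
By (\ref{eq:noise}) and Cauchy--Schwarz, the last term has expectation at
most $3^k\sqrt{(2k+1)/N_k}=\sqrt{2k+1}/k^2\leq2k^{-3/2}$. So, by
stationarity,
\[
\E|u_k(0)-\theta|\leq\E|u_{k+1}(0)-\theta|+2k^{-3/2}.
\]
As $u_{L+1}=\theta$, the lemma follows by downward induction on $k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mult}}

\begin{proof}
Keep $\theta$ fixed. By compactness, $\mu_L$ converges weakly along a
subsequence to a shift invariant probability measure $\mu^\theta$. Each
$m_k(0)$ depends on finitely many letters, so the bound of Lemma
\ref{lem:finite} passes to the limit.

It remains to check that $\mu^\theta$ is a Gibbs measure for $g$. Let
$c\in A$ and let $B\in\F_0$ be a cylinder set. For every $L$,
\[
\mu_L(B\cap\{\omega_0=c\})
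=\int_Bg_L(\omega_{-1},\omega_{-2},\ldots)(c)\,d\mu_L.
\]
The first $L-1$ terms of $h_L$ and $h$ coincide, so
$|h_L-h|\leq2\sum_{k\geq L}3^{-k}$ and $g_L\to g$ uniformly. Also $g$ is
continuous by Lemma \ref{lem:cont}. Letting $L\to\infty$ along the
subsequence, we obtain the same identity for $\mu^\theta$ and $g$. As $B$
and $c$ are arbitrary, this is the Gibbs property.
\end{proof}

\section{An open problem}\label{sec:open}

A factor of order $\log^2n$ separates Theorem \ref{thm:main} from the
uniqueness criteria of \cite{JOP,BCJO}. Our argument needs the errors
made at the successive scales to be summable, so it cannot work with
windows $N_k$ of order $9^k$. It therefore leaves open the following
question from \cite{BCJO}, where a positive answer is conjectured.

\begin{question}
Can a regular specification with $\var_n(g)=O(n^{-1/2})$ have more than
one Gibbs measure?
\end{question}

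\end{document}
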